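\documentclass[aps,pra,preprint,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\p}{\bm p}
\newcommand{\n}{\bm n}
\newcommand{\rv}{\bm r}
\newcommand{\sg}{\bm\sigma}
\newcommand{\F}{\bm F}
\newcommand{\A}{\bm{\mathcal A}}
\newcommand{\gra}{\bm\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Quantum Electrodynamics of Few-Body Atoms with Arbitrary Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ${\cal O}(m\alpha^6)$ correction to the energy of a Coulomb system of any
number of spin-$1/2$ and spinless point particles is expressed through finite
matrix elements over the three-dimensional Schr\"odinger wave function. No
expansion in mass ratios is made. The short-distance contributions combine into
one delta-function for each pair, whose coefficient is found in closed form from
the two-body energy. Explicit special cases are the ${\cal O}(\alpha^6m^2/M)$
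recoil correction for atoms with any number of electrons and the complete
${\cal O}(m\alpha^6)$ correction for Ps$^-$ and Ps$_2$.
\end{abstract}

\maketitle

\section{Introduction}

Isotope shifts in light atoms are used to measure nuclear charge radii, and
systems built of electrons and positrons test quantum electrodynamics (QED) with
no nucleus present. Both need a theory in which all particles move. Its starting
point is the Schr\"odinger equation $H\psi=E\psi$, with
\begin{equation}
H=\sum_a T_a+V,\qquad T_a=\frac{p_a^2}{2m_a},\qquad
V=\sum_{a<b}V_{ab},\qquad V_{ab}=\frac{g_{ab}}{r_{ab}},
\end{equation}
where $g_{ab}=z_az_b\alpha$ and $\rv_{ab}=\rv_a-\rv_b$. The corrections of orders
$m\alpha^4$ and $m\alpha^5$ can be calculated for any masses. At order $m\alpha^6$
the soft operators and the iterated Breit Hamiltonian diverge, and the
divergences must be removed without knowing $\psi$ explicitly.

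Yelkhovsky \cite{yel} did this by dimensional regularization for singlet $S$
states of helium with an infinitely heavy nucleus. Pachucki rederived the
correction and extended it to all helium states \cite{pach05,pach06}. Patk\'o\v{s},
Yerokhin and Pachucki obtained the term linear in $m/M$ for two electrons
\cite{recoil} and the non-recoil correction for any number of electrons
\cite{light}. Hydrogen molecular ions have also been treated to first order in
$m/M$ \cite{korobov,zhong}. To my knowledge, the exact mass dependence is
available only for two particles \cite{cmy,adkins,zatorski}, and calculations for
the positronium ion stop at order $m\alpha^5$ \cite{psion}.

In this paper I remove both restrictions, on the number of particles and on their
masses. The result is Eq.~(\ref{final}).

Several ingredients are taken from earlier work. The soft operators are
constructed as in Refs.~\cite{pach05,zatorski}. The transformation of the second
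order term extends that of Refs.~\cite{yel,pach06,light}. A cutoff with a constant
fixed from hydrogen was used at first order in $m/M$ in
Refs.~\cite{korobov,zhong}. The idea of treating the difference between
dimensional regularization and Hadamard's finite part as a local term comes from
post-Newtonian gravity \cite{bde}. No new hard loop is calculated here. The new
steps are to arrange the many-body correction so that this difference is a single
two-body contact term for any masses and spins, and to evaluate that term.

Section~\ref{fw} fixes the notation and the finite-part rule. Hard and soft
contributions are considered in Secs.~\ref{hard} and \ref{soft}. The contact
coefficients are calculated and checked in Sec.~\ref{contact}, and the Conclusion
collects the result.

\section{Framework of the calculation}
\label{fw}

I use nonrelativistic QED \cite{cl} in $d=3-2\ep$ dimensions and expand in $\alpha$
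at fixed masses. As usual in this method, $\psi$ is taken to depend smoothly on
$d$ away from the points where particles meet. Decay widths are omitted.

Let $\eta_a=1$ for a Dirac particle, and $\eta_a=0$, $\sg_a=0$ for a spinless one.
For a given pair I often drop the labels and write $\rv=r\n=\rv_{ab}$,
$g=g_{ab}$, $\mu=m_am_b/(m_a+m_b)$, and
\begin{gather}
x=\frac{\mu^2}{m_am_b},\qquad
X_k=\frac{\mu^k}{m_a^k}+\frac{\mu^k}{m_b^k},\qquad
Y_k=\eta_a\frac{\mu^k}{m_a^k}+\eta_b\frac{\mu^k}{m_b^k},\nonumber\\
s=\sg_a\cdot\sg_b,\qquad S=3(\sg_a\cdot\n)(\sg_b\cdot\n)-s .
\end{gather}
Thus $X_2=1-2x$, $X_3=1-3x$, $X_4=1-4x+2x^2$ and $X_5=1-5x+5x^2$. The relative and
total momenta of the pair are $\p$ and $\bm P$. The force on particle $a$ is
$\F_a=-\gra_aV$.

Every soft contribution will be written through the brackets
$(\phi|\phi')={\rm Re}\int\phi^\dagger\phi'$ and $\|\phi\|^2=(\phi|\phi)$. Inside a
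bracket, commutators are worked out and momenta are placed to the right of the
coordinate kernels. Derivatives of the kernels include their delta-functions. In
three dimensions a bracket is defined by the following \emph{finite-part rule}:
\begin{enumerate}
\item Integrate over the region where all $r_{ab}\ge\rho$, replacing each
$\delta(\rv_{ab})$ by the average over the sphere $r_{ab}=\rho$.
\item Expand at $\rho\to0$, drop the negative powers of $\rho$, and replace
$\ln\rho$ by $-\ln\lambda-\gamma$.
\end{enumerate}
Here $\gamma$ is Euler's constant and $\lambda$ is an arbitrary momentum. For the
operator $r^{-3}$ and $\lambda=m\alpha$ this is the Araki--Sucher prescription. The
rule does not allow free integration by parts, so the brackets must be used in
the form given. Operators are printed with their coefficients at $d=3$. Their
${\cal O}(\ep)$ terms will be needed only for a check.

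I assume that $\psi$ is singled out within its Schr\"odinger level by the exact
symmetries. The modification for other cases is given after Eq.~(\ref{red}).

\section{Order $m\alpha^6$ hard scale contributions}
\label{hard}

The hard scale produces operators polynomial in the momenta. A pair operator
$\delta(\rv_{ab})$ has an average of order $(m\alpha)^3$, so it enters with a
coefficient of order $\alpha^3$:
\begin{equation}
\delta_{\rm hard}E=\sum_{a<b}\av{K^{\rm hard}_{ab}\delta(\rv_{ab})}+\av{U_{\rm an}} .
\label{ehard}
\end{equation}
The spin matrix $K^{\rm hard}_{ab}$ is given by the two-loop threshold amplitude of
the pair and depends on that pair only. Contact operators with one momentum are
forbidden by parity. Those with two momenta are needed only at tree level, where
they come from one-photon annihilation. It is convenient to list these with the
soft operators. Three-particle contact operators start at order $m\alpha^8$ at the
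earliest.

The last term of (\ref{ehard}) is the non-contact effect of the magnetic moment
anomalies $a_a$,
\begin{equation}
U_{\rm an}=\sum_{a\ne b}\frac{a_a}{2m_a}\,\sg_a\cdot\gra_aV_{ab}\times
\Big(\frac{\p_a}{m_a}-\frac{\p_b}{m_b}\Big)
-\sum_{a<b}(a_a+a_b+a_aa_b)\frac{gS}{4m_am_br^3}.
\end{equation}
Only the ${\cal O}(\alpha^2)$ parts of $a_a$ and $a_aa_b$ are kept here. This average
is finite.

Ultrasoft photons contribute at orders $m\alpha^5$ and $m\alpha^7$, and the
semi-hard region of Ref.~\cite{cp} at order $m\alpha^{15/2}$. Only the soft scale
remains to be considered.

\section{Order $m\alpha^6$ soft scale contributions}
\label{soft}

\subsection{Irreducible corrections}

To the required accuracy, a particle of charge $e$ has the Foldy--Wouthuysen
Hamiltonian \cite{pach05,pach06,zatorski}
\begin{align}
H_{\rm FW}={}&eA^0+\frac{\Pi}{2m}-\frac{\Pi^2}{8m^3}+\frac{p^6}{16m^5}
-\frac{e}{8m^2}\big[\eta\gra\cdot\bm{\mathcal E}
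+\sg\cdot(\bm{\mathcal E}\times\bm\pi-\bm\pi\times\bm{\mathcal E})\big]\nonumber\\
&+\frac{\eta e^2\mathcal E^2}{8m^3}+\frac{4+\eta}{128m^4}[p^2,[p^2,eA^0]]
-\frac{3}{8m^2}\{p^2,L[eA^0]\},
\label{hfw}
\end{align}
where $\bm\pi=\p-e\bm A$, $\Pi=\pi^2-e\sg\cdot\bm B$, and
\begin{equation}
L[f]=\frac{\eta\nabla^2f+2\sg\cdot\gra f\times\p}{8m^2}
=\frac{i}{8m^2}[\sg\cdot\p,\sg\cdot\gra f].
\end{equation}
The leading coupling to a transverse field is $-J[e\bm A]$, with
$J[\bm f]=(\bm f\cdot\p+\frac12\sg\cdot\gra\times\bm f)/m$.

The Fourier transforms of $4\pi(\delta^{ij}-q^iq^j/q^2)$ divided by $q^2$ and by
$q^4$ are
\begin{equation}
D^{ij}=\frac{\delta^{ij}+n^in^j}{2r},\qquad
W^{ij}=\frac r8\,(n^in^j-3\delta^{ij}).
\end{equation}
Attaching the current $J$ to one or both ends of these kernels gives
\begin{align}
\A_a&=\sum_{b\ne a}\frac{g}{m_b}\Big[D\p_b+\frac{\sg_b\times\n}{2r^2}\Big],\qquad
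\bm C_{ab}=\frac{g}{m_b}\Big[W\p_b+\frac{\sg_b\times\n}{4}\Big],\nonumber\\
M_{ab}&=-\frac{g}{m_am_b}\Big[D^{ij}p_a^ip_b^j+\frac{\Sigma}{2r^2}
+\frac{S}{4r^3}+\frac{2\pi}{3}s\,\delta(\rv)\Big],\nonumber\\
R_{ab}&=\frac{g}{m_am_b}\Big[W^{ij}p_a^ip_b^j+\frac{\Sigma}{4}+\frac{4s+S}{24r}\Big],
\end{align}
where $\Sigma=(\sg_b\times\n)\cdot\p_a-(\sg_a\times\n)\cdot\p_b$. Here $\A_a$ is the
instantaneous value of $e_a\bm A(\rv_a)$, and $M_{ab}$ is the magnetic part of the
Breit interaction.

\subsubsection{Dispersion correction}

Since $p^6=4m^2Tp^2T$,
\begin{equation}
\delta_{\rm disp}E=\sum_a\frac{\|\gra_aT_a\psi\|^2}{4m_a^3}.
\label{disp}
\end{equation}

\subsubsection{Coulomb corrections}

These come from the second line of (\ref{hfw}) with $eA^0\to V$, and from the
exchange $L_a[L_b[V_{ab}]]$ with both vertices corrected. I use
$\av{[T,O]}=2(T\psi|O\psi)$ for anti-Hermitian $O$ and $\av{\{T,O\}}=2(T\psi|O\psi)$
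for Hermitian $O$. With $\hat p_a=\sg_a\cdot\p_a$ and
\begin{equation}
\Xi_{ab}=(\sg_a\cdot\gra_a)(\sg_b\cdot\gra_b)V_{ab}
=g\Big[\frac{4\pi}3s\,\delta(\rv)-\frac{S}{r^3}\Big],
\end{equation}
the result is
\begin{align}
\delta_CE={}&\sum_a\Big[\frac{\eta_a\|\F_a\psi\|^2}{8m_a^3}
+\frac{4+\eta_a}{16m_a^2}(T_a\psi|[T_a,V]\psi)
-\frac{3}{2m_a}(T_a\psi|L_a[V]\psi)\Big]\nonumber\\
&+\sum_{a<b}\frac{(\hat p_a\psi|\Xi_{ab}\hat p_b\psi)
-(\hat p_a\hat p_b\psi|\Xi_{ab}\psi)}{32m_a^2m_b^2}.
\label{coul}
\end{align}

\subsubsection{Magnetic corrections}

The term $-\Pi^2/8m^3$ contains the vertex $\{p^2,J[e\bm A]\}/4m^2$. The spin-orbit
term contains $\sg\cdot\F\times e\bm A/4m^2$. Through the transverse electric field
it also contains $\partial_tN/8m^2$, where
$N=e\bm A\cdot(\p\times\sg)+(\p\times\sg)\cdot e\bm A$. A unitary transformation
replaces $\partial_tN$ by $-i[T+V,N]=-i[T,N]+2\sg\cdot\F\times e\bm A$. Substituting
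$e\bm A\to\A_a$, so that $N\to N_a$, we get
\begin{equation}
\delta_ME=\sum_a\Big[\frac{(\psi|\sg_a\cdot\F_a\times\A_a\psi)}{2m_a^2}
-\frac{(T_a\psi|iN_a\psi)}{4m_a^2}
-\sum_{b\ne a}\frac{(T_a\psi|M_{ab}\psi)}{m_a}\Big].
\label{magn}
\end{equation}

\subsubsection{Retardation corrections}

In single transverse exchange, the relevant term of $(E-H-q)^{-1}$ is
$-(H-E)^2/q^3$. Compared with the instantaneous interaction, it replaces $D$ by $W$
and each current by $i[H,J_a[\bm f]]=\F_a\cdot\bm f/m_a+i[T_a,J_a[\bm f]]$.
Multiplying out the two currents gives
\begin{align}
\delta_RE={}&-\sum_{a<b}\frac{g}{m_am_b}(F_a^i\psi|W^{ij}F_b^j\psi)\nonumber\\
&+\sum_{a\ne b}\Big[(T_a\psi|[T_b,R_{ab}]\psi)
-\frac{(\psi|\F_a\cdot i[T_b,\bm C_{ab}]\psi)}{m_a}\Big].
\label{ret}
\end{align}

\subsubsection{Seagull correction}

The vertex $e^2A^2/2m$, with its photons attached to any of the other particles,
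gives
\begin{equation}
\delta_{\rm seag}E=\sum_a\frac{\|\A_a\psi\|^2}{2m_a}.
\label{seag}
\end{equation}

\subsubsection{Annihilation correction}

Let $\nu$ be the triplet projector $(3+s)/4$ for a fermion and its antiparticle, and
zero for any other pair. The leading annihilation potential is
$U^{\rm ann}_{ab}=-2\pi g\nu\,\delta(\rv)/m^2$.

In the rest frame of the pair, the photon propagator supplies the factor
$1-p^2/m^2$. Each of the two currents multiplies the polarization vector by
$\delta^{ij}-p^ip^j/2m^2$, which is the matrix $1-[p^2-(\bm{\mathcal S}\cdot\p)^2]/2m^2$
with $\bm{\mathcal S}=(\sg_a+\sg_b)/2$.

For a moving pair, the normalization of the four states supplies the factor
$1-P^2/4m^2$. A boost with velocity $\bm v=\bm P/2m$ also rotates the spin of a
particle of momentum $\p$ by $1+i\sg\cdot\bm v\times\p/4m$. Together these effects
give $\Lambda^\dagger U^{\rm ann}+U^{\rm ann}\Lambda$, so that
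\begin{gather}
\delta_{\rm ann}E=2\sum_{a<b}(\Lambda_{ab}\psi|U^{\rm ann}_{ab}\psi),\label{ann}\\
m^2\Lambda_{ab}=-p^2+\tfrac12(\bm{\mathcal S}\cdot\p)^2-\tfrac18P^2
-\tfrac i8(\sg_a-\sg_b)\cdot\bm P\times\p .\nonumber
\end{gather}

\subsection{Reducible corrections}

\subsubsection{Breit Hamiltonian}

In the present notation the Breit Hamiltonian is
\begin{equation}
U=\sum_a\Big(-\frac{p_a^4}{8m_a^3}+L_a[V]\Big)+\sum_{a<b}\big(M_{ab}+U^{\rm ann}_{ab}\big).
\end{equation}
The cusp of $\psi$ is $\mu gr\,\psi|_{r=0}$, and $p^4r=-8\pi\delta(\rv)$. Hence the
part of $U\psi$ more singular than $r^{-2}$ is
\begin{equation}
\frac{g}{\mu^2}\Big[2\pi\beta\,\delta(\rv)-\frac{xS}{4r^3}\Big]\psi,\qquad
\beta=\frac{X_3}{2}-\frac{Y_2}{4}-\frac{xs}{3}-\frac{\nu}{4}.
\end{equation}
Since $\nabla^2(S/r)=-6S/r^3$, the function $[H,Q]\psi$ has the same singular part if
\begin{equation}
Q=\sum_{a<b}\frac{V_{ab}}{\mu}\Big(\beta-\frac{xS}{12}\Big).
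\label{Q}
\end{equation}
The $d$-dimensional $Q$ is defined by the same requirement. For singlet helium,
expansion of (\ref{Q}) to first order in $m/M$ gives the operator used in
Ref.~\cite{recoil}. The remainder
\begin{equation}
\chi=U\psi-[H,Q]\psi
\end{equation}
has no delta-functions and grows at most as $r_{ab}^{-2}$.

\subsubsection{Second iteration of the Breit Hamiltonian}

Let $G$ be the reduced Green function $(E-H)^{-1}$ and $\mathcal P$ the projector on
the level $E$. Then $G(H-E)Q\psi=-(1-\mathcal P)Q\psi$ and
$\mathcal P\chi=\av U\psi$. Therefore
\begin{equation}
\av{UGU}=(\chi|G\chi)+2\av U\av Q-(Q\psi|2\chi+[H,Q]\psi).
\label{red}
\end{equation}
If the symmetries do not single out $\psi$, replace $\av U\av Q$ by
$(U\psi|\mathcal PQ\psi)$. The final result is then the quadratic form of the
${\cal O}(m\alpha^6)$ effective Hamiltonian on the level.

The first term of (\ref{red}) is finite at $d=3$. Indeed, where three particles
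meet, $\chi$ acquires at most one more inverse power of the size of the cluster, so
$\chi\min r_{ab}$ is square integrable. By Hardy's inequality, $\chi$ is then a
bounded functional on functions of finite kinetic energy.

\subsection{Total soft scale contribution}

The soft contribution $\delta_{\rm soft}E$ is the sum of (\ref{disp}), (\ref{coul}),
(\ref{magn})--(\ref{ann}) and (\ref{red}) in $d$ dimensions. Let $\mathcal F[\psi]$
be the same sum in three dimensions, evaluated by the finite-part rule. I now show
that
\begin{equation}
\delta_{\rm soft}E=\mathcal F[\psi]
+\sum_{a<b}\frac{\pi g^3}{\mu^2}\av{\Gamma_{ab}\,\delta(\rv_{ab})}+{\cal O}(\ep),
\label{local}
\end{equation}
where the spin matrix $\Gamma_{ab}$ has at most a simple pole in $\ep$ and depends
only on $\lambda$ and on the pair. It depends neither on the state nor on the other
particles.

Over the region where all $r_{ab}\ge\rho$, the integrals are continuous at $d=3$. It
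remains to examine the excluded regions. Consider first a ball $r<\rho$ with all
other particles away from the pair. Let $X$ denote the center of mass of the pair
together with the other positions. The Schr\"odinger equation is solved there by
\begin{equation}
\psi=\sum_{k\ge0}\big(g\,r^{4-d}\big)^k\varphi_k(\rv,X),
\label{series}
\end{equation}
where the $\varphi_k$ are power series in the vector $\rv$ (for $d=3$, see also
Ref.~\cite{fournais}). The function $\varphi_0$ obeys the equation without $V_{ab}$
and determines the others recursively. The recursion inverts
$\nabla^2r^\omega\mathcal Y_l=(\omega-l)(\omega+l+d-2)r^{\omega-2}\mathcal Y_l$ for
spherical harmonics $\mathcal Y_l$ with $\omega>l$, so it has no poles at $d=3$.

Insert (\ref{series}) into the brackets and expand in $\rv$. Let $k$ now be the
total power of $g=g_{ab}$ in a term, counting both the operator and the wave
functions. Suppose first that the term contains only the relative momentum, the
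kernels of the pair, and the value $\psi(0,X)$. Because it is of order $m\alpha^6$,
it is homogeneous in $\rv$ of degree $k-6$ at $d=3$, with $\delta(\rv)$ counted as
degree $-3$.

Every other term has degree $k-6+j$ with an integer $j\ge1$. The terms with $j=1$
contain exactly one factor $\bm P$ or $\gra_r\varphi_0(0,X)$. Inspection of the
brackets shows that any appearance of $E$, or of a third particle, gives $j\ge2$.
Only the terms with $k+j\le3$ can survive as $\rho\to0$. In $d$ dimensions, the
measure included, a term has the additional factor $r^{2(k-1)\ep}$. Terms with $k=0$
are smooth, which leaves three cases.

\emph{(i) $k=1$.} These terms are not regulated by $\ep$, and the form of the
brackets was chosen with this in mind. If the factor $g$ comes from the cusp of a
wave function, at most three derivatives act on that cusp, except within $\chi$. In
either case the term is at most of order $r^{-2}$, and is integrable. If $g$ comes
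from a kernel, the wave functions are smooth. The kernel is then integrable, or
$\delta(\rv)$, or $S/r^3$, whose angular mean vanishes. All three are distributions
continuous in $d$, and the finite-part rule gives their correct values on smooth
functions. The two prescriptions therefore agree. In particular, they do not differ
by terms such as $P^2\delta(\rv)$, $p^i\delta(\rv)p^j$ or $V_{ac}\delta(\rv)$.

\emph{(ii) $k=2$.} For $j=0$, the ball gives
$\int_0^\rho dr\,r^{-2+2\ep}\to-1/\rho$ by analytic continuation. This cancels the
$1/\rho$ term of the outer integral, as the finite-part rule prescribes. Terms
containing $\delta(\rv)$ vanish in $d$ dimensions. In the finite-part rule they are
proportional to $1/\rho$ and are dropped. For $j=1$, a term is a scalar linear in one
polar vector. Spins enter only as axial vectors, or as antisymmetric tensors in $d$
dimensions, so parity makes the term odd in $\n$. Its angular integral vanishes for
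every $d$. The prescriptions again agree.

\emph{(iii) $k=3$, $j=0$.} The term is $g^3\psi^\dagger(0,X)\,\Omega\,\psi(0,X)$, where
$\Omega$ has degree $-3$ and involves only $\rv$ and the masses and spins of the pair.
For terms without $\delta(\rv)$, the radial integral over the ball is
$\rho^{4\ep}/4\ep$, and its logarithm cancels that of the outer integral. Terms with
$\delta(\rv)$ vanish in $d$ dimensions but leave a constant in the finite-part rule.
After integration over $X$, both differences have the form stated in (\ref{local}).

Finally, three particles, or two separate pairs, meet on a set of codimension six.
A singular term there contains at least one coupling between the colliding
particles. By the same counting its degree is at least $-5$, up to the logarithms of
the Fock expansion. Once the pair singularities are treated as above, these regions
contribute terms that vanish with $\rho$. Larger clusters converge faster. This
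establishes (\ref{local}).

Adding (\ref{ehard}), we find
\begin{equation}
E^{(6)}=\mathcal F[\psi]+\av{U_{\rm an}}+\sum_{a<b}\av{K_{ab}\delta(\rv_{ab})},\qquad
K_{ab}=K_{ab}^{\rm hard}+\frac{\pi g^3}{\mu^2}\Gamma_{ab}.
\label{struct}
\end{equation}
The matrix $K_{ab}$ is the same as for the isolated pair, where the soft and hard
poles cancel. We may thus put $d=3$. By rotational invariance, $K_{ab}$ is then
linear in $s$.

\section{Contact coefficients}
\label{contact}

It follows from (\ref{struct}) that $K_{ab}$ can be found from the $1S$ levels of
the pair alone. It is a polynomial in the charges, so the attractive case also
determines the repulsive one. I calculate $\mathcal F$ for all $nS$ states, since the
dependence on $n$ provides a check.

\subsection{Two-body average values}

Put $\mu=1$ and $g=-1$. Then $V=-1/r$, $E=-1/2n^2$, and $T_a\psi=w\psi/m_a$ with
$w=E-V$. Let $t=\pi\psi^2(0)=1/n^3$. The standard Coulomb averages are $\av V=2E$,
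$\av{V^2}=2t$, and
\begin{equation}
v\equiv(\psi|V^3\psi)=-4t\ell_n,\qquad
\ell_n=\ln\frac{n\lambda}{2\mu|g|}-H_n+\frac{n+1}{2n},
\end{equation}
where $H_n=\sum_{i\le n}1/i$. They fix $\av{w^3}$, $\av{w^2V}$ and $\av{wV^2}$. With a
prime on $\psi$ denoting the radial derivative, the other finite parts needed are
\begin{align}
I_0&=\textstyle\int V^2\psi'^2=\frac43(2+E)t,&
I_1&=\textstyle\int V^3\psi\psi'=\frac23(1+2E)t-v,\nonumber\\
I_2&=\textstyle\int V^4\psi^2=-8t-2I_1,&
I_3&=\textstyle\int wV^2\psi\psi'=-2Et-I_1,\nonumber\\
I_4&=\textstyle\int V^3\psi'^2=I_3-t,&
I_5&=\textstyle\int V^3\psi(\psi''-\psi'/r)=\frac43(5-2E)t-I_4,\nonumber\\
I_6&=(w\psi|(\nabla^2V)\psi)=4(E-2)t.
\end{align}
To obtain $I_0,\dots,I_5$, integrate over $dr$ the derivatives of $\psi^2$, $r\psi'^2$,
$\psi\psi'$, $\psi^2/r$, $\psi'^2$ and $\psi\psi'/r$, using the radial equation. The
boundary terms, and $I_6$, follow from $\psi=\psi(0)[1-r+(1-E)r^2/3+\dots]$.

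With $\eta=\eta_a\eta_b$ and a bar for the angular mean, the spin identities are
$s^2=3\eta-2s$, $\overline{S^2}=6\eta+2s$, and
\[
\overline{(\sg_a\cdot\n)\,s\,(\sg_b\cdot\n)}=\eta+\tfrac23s,\qquad
\overline{(\sg_a\cdot\n)\,S\,(\sg_b\cdot\n)}=2\eta-\tfrac23s .
\]
On a radial function $f$, with $T=p^2/2$,
\begin{gather*}
D^{ij}p^ip^jf=-\frac{f''}r-\frac{f'}{r^2},\qquad
W^{ij}p^ip^jf=\frac{rf''+3f'}4,\\
n^i\,i[T,W^{ij}p^j]f=\frac{f''+f'/r}4 .
\end{gather*}
The irreducible contributions become
\begin{align}
\delta_{\rm disp}E={}&\tfrac14X_5\big(I_2+4t+2\av{w^3}\big),\nonumber\\
\delta_CE={}&\Big(\frac{Y_3-X_4}8-\frac{Y_4}{32}\Big)I_2-\frac{3Y_4}{16}I_6
+\frac{x^2}{32}\Big[\big(2\eta-\tfrac23s\big)I_4\nonumber\\
&+\big(2\eta+\tfrac23s\big)I_5+\tfrac43\big(\eta+\tfrac23s\big)t
-\tfrac29(3\eta-2s)I_6\Big],\nonumber\\
\delta_ME={}&\tfrac1{12}xs(2-X_2)I_2-xX_2\big(2\av{w^2V}-I_3+\tfrac16sI_6\big),\nonumber\\
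\delta_RE={}&\tfrac14x\big(I_1-v-2\av{wV^2}\big)-\tfrac12x^2(I_3+4t)-\tfrac16x^2sI_2,\nonumber\\
\delta_{\rm seag}E={}&\tfrac12xI_0+\tfrac14xY_1I_2,\qquad
\delta_{\rm ann}E=-\tfrac1{12}\nu I_6 .
\label{irr2}
\end{align}

For the reducible part put $c=-x-\beta$, $\bar\beta=(1-x)/2-\beta$ and
$\theta=x^2(3\eta+s)/72$. Using $(H-E)\psi'=-V^2(\psi'+\psi)$, we have
\begin{equation}
\chi=\big[-\tfrac12X_3E^2+(1-x)EV+cV^2\big]\psi+\bar\beta(H-E)\psi'
-\tfrac1{12}xSV^2\psi'
\label{chi2}
\end{equation}
and $\av U=(3-x)E^2/2+2ct$. The iteration of the first term of (\ref{chi2}) is read
off from the exact spectrum in a potential made of $1/r$ and $1/r^2$ terms. The
second term cancels $G$ and requires only $I_0$, $(\psi|\psi')=2E$, $(V\psi|\psi')=t$
and $(V^2\psi|\psi')=-2t$. The third term is a $D$ wave, for which
$(H+3/r^2-E)(\psi'/2+\psi/6)=V^2\psi'$. Hence
\begin{align}
(\chi|G\chi)={}&(1-x)^2E^3+4(1-x)cEt-c^2t\Big(4+\frac6n\Big)+\bar\beta^2(I_0-2t)\nonumber\\
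&+2\bar\beta\big[(1-x)(4E^3-Et)+2c(1+2E)t\big]+\theta\Big(\frac t3-\frac{I_0}2\Big).
\label{g2}
\end{align}
The remaining terms of (\ref{red}) give
\begin{equation}
4\beta E\av U+\beta\big(X_3\av{w^2V}-4x\av{wV^2}+2\bar\beta I_1\big)
-\tfrac12\beta^2I_2-\theta(I_1+3I_2).
\label{loc2}
\end{equation}

Summing (\ref{irr2}), (\ref{g2}) and (\ref{loc2}) and restoring the units, we get
\begin{equation}
\frac{n^3\mathcal F[nS]}{\mu g^6}\equiv\Phi_n
=f_0-\frac{6c^2}{n}-\frac{f_2}{2n^2}-\frac{5-3x+x^2}{16n^3}-4f_L\ell_n .
\label{Phi}
\end{equation}
With $B=(Y_3-X_4)/8-Y_4/32+xs/12+xY_1/4$, the coefficients are
\begin{align}
f_L={}&2B-x+\tfrac12x^2+c^2-x^2\big(\tfrac5{24}\eta+\tfrac19s\big),\nonumber\\
f_2={}&\tfrac13(5-11x+4x^2-8B-\nu)-\tfrac34Y_4-\tfrac23xs+\tfrac{14}9x^2s+10(1-x)c,\nonumber\\
f_0={}&\tfrac16(-7+43x-17x^2)-\tfrac{28}3B+\tfrac32Y_4+\tfrac{31}{18}\eta x^2
+\tfrac43xs-\tfrac{235}{108}x^2s\nonumber\\
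&+2c(1+5x+2c)+\tfrac23\nu .
\end{align}
Since $\psi^2(0)=-\mu^3g^3/\pi$ in the ground state, the contact coefficient of any
pair is
\begin{equation}
K_{ab}=-\frac{\pi g^3}{\mu^2}\Big[\frac{E^{(6)}_{ab}(1S)}{\mu g^6}-\Phi_1\Big].
\label{match}
\end{equation}

\subsection{Matching}

For a pair that cannot annihilate, write
$K_{ab}=-\pi g^3\kappa/\mu^2+K^{\rm rad}_{ab}$. Here $K^{\rm rad}_{ab}$ is the finite
radiative contact potential of the two-body problem, and $\kappa$ describes pure
photon exchange.

\subsubsection{Two Dirac particles}

In this case $Y_k=X_k$, $c=-1/4+xs/3$, $f_L=-x^2s/3$, and
\begin{align}
f_2&=-\tfrac32+\tfrac12x+\tfrac23x^2+\tfrac{22}9xs-\tfrac{16}9x^2s,\nonumber\\
f_0&=\tfrac38-6x+\tfrac{221}{36}x^2+\tfrac59xs+\tfrac{29}{108}x^2s .
\end{align}
The photon exchange energy found by Adkins, Gomprecht, Li and Shinn \cite{adkins} is
\begin{align}
\frac{n^3E^{(6)}}{\mu g^6}={}&-\frac18-\frac3{8n}+\frac3{4n^2}-\frac5{16n^3}
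+x\Big(h_{\rm avg}-\frac1{4n^2}+\frac3{16n^3}\Big)\nonumber\\
&-x^2\Big(\frac49+\frac2n+\frac1{3n^2}+\frac1{16n^3}\Big)
+xs\Big(\frac{h_{\rm hfs}}4+\frac{11}9+\frac1n-\frac{11}{9n^2}\Big)\nonumber\\
&+x^2s\Big(\frac43\ln\frac{n}{2|g|}-\frac43H_n+\frac{31}{54}+\frac2n+\frac8{9n^2}\Big).
\end{align}
The functions $h_{\rm hfs}$ and $h_{\rm avg}$ of $m_a/m_b$ are given through harmonic
polylogarithms in Eqs.~(13) and (14) of that paper. When (\ref{Phi}) is subtracted,
all dependence on $n$ and on $\ln|g|$ cancels for every mass ratio, as (\ref{struct})
requires. What remains is
\begin{equation}
\kappa=-\frac12+x(6+h_{\rm avg})-\frac{79}{12}x^2
+xs\Big(\frac23+\frac{h_{\rm hfs}}4\Big)
-x^2s\Big(\frac{13}{36}+\frac43\ln\frac\lambda\mu\Big).
\label{kappa}
\end{equation}
For equal masses, $h_{\rm avg}=-13/24-[3\zeta(3)+11/2]/\pi^2$ and
$h_{\rm hfs}=-\frac23\ln2+[10/3-17\zeta(3)]/\pi^2$. Two electrons meet only in the
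singlet state, $s=-3$, so that
\begin{equation}
\kappa_{ee}=\frac1{48}+\frac{39\zeta(3)}{16\pi^2}-\frac2{\pi^2}+\frac38\ln2
+\frac14\ln\frac\lambda m .
\label{kapee}
\end{equation}

\subsubsection{Electron and spinless nucleus}

With $u=m/(m+M)$ we have $x=u(1-u)$, $Y_k=(1-u)^k$, $c=-(1+u^2)/4$, and
\begin{equation}
\Phi_1=\frac{7-97u+180u^2-162u^3+67u^4}{16}+2u^2(1-u)\ln\frac{\lambda}{2\mu Z\alpha}.
\label{PhiN}
\end{equation}
To first order in $u$, the photon exchange energy is independent of the nuclear
spin. It equals $\mu g^6[-1/16+u(4\ln2-7/2-1/16)]$ in the ground state \cite{pg}.
Hence
\begin{equation}
\kappa_{eN}=-\frac12+\Big(4\ln2+\frac52\Big)u+{\cal O}(u^2).
\label{kapen}
\end{equation}

\subsubsection{Electron and positron}

With annihilation included, Eq.~(\ref{Phi}) gives
\begin{equation}
\Phi_1({}^1S_0)=-\frac{1199}{768}-\frac14\ln\frac{\lambda}{m\alpha},\qquad
\Phi_1({}^3S_1)=\frac{3161}{6912}+\frac16\ln\frac{\lambda}{m\alpha}.
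\label{PhiPs}
\end{equation}
Since $K_{ab}$ contains no $\ln\alpha$, these values imply the term
$\frac5{24}m\alpha^6\ln(1/\alpha)$ in the positronium hyperfine splitting. This is
the known result \cite{cmy}.

\subsection{Check in $d$ dimensions}

The cancellation of the $n$ dependence does not test the constant $f_0$. To test it,
I evaluate $\Gamma_{ab}$ directly for $\nu=0$ by repeating the two-body calculation in
$d$ dimensions.

Boundary terms of second and higher order in $g$ are now absent. In particular,
$I_2=-2I_1$ and $I_6=4Et$, where $I_1=\int VV'\psi\psi'$ and $I_2=\int V'^2\psi^2$. At
small $r$ one has $\psi'\simeq rV\psi$, and
\[
V'=\frac{2-d}rV,\qquad gD\n=\frac{d-1}2V\n,\qquad gW\n=-\frac{(d-1)r^2V}{8(4-d)}\n .
\]
The spin traces of Ref.~\cite{cmy} replace $s$ by $s+\ep s_1$, with $s_1=2-s/3$, and
$(\sg\times\n)^2$ by $d-1$. In the $D$ wave, $\theta$ acquires the factor $1-23\ep/3$,
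and $3I_2$ becomes $dI_2/(d-2)^2$.

Every pole then reduces to that of $\av{V^3}$. With the usual factor
$(4\pi)^{2\ep}\Gamma^2(1+\ep)$ omitted, $\av{V^3}=v-t(1/\ep-4\ln\lambda+2)$. Thus
$\Gamma_{ab}=f_L(1/\ep-4\ln\lambda+2)+\Gamma^0$, where $\Gamma^0$ is the sum of
\[
\begin{array}{ll}
\text{dispersion:}&-2X_5,\\[2pt]
\text{Coulomb:}&\frac32(X_4-Y_3)+\frac{15}8Y_4
+x^2\big(\frac58\eta+\frac5{36}s-\frac1{24}s_1\big),\\[2pt]
\text{magnetic and retardation:}\quad&-xX_2\big(1-\frac43s\big)-x\big(s-\frac16s_1\big)
+\frac32x(1-x),\\[2pt]
\text{seagull:}&-\frac72xY_1,\\[2pt]
\text{reducible:}&\frac23cxs_1+2\beta(1-2x+\beta)+\frac{157}3\theta .
\end{array}
\]
(Put $s_1=0$ if either particle is spinless.) For two Dirac particles,
\begin{equation}
\Gamma^0=\frac12-6x-\frac23xs+x^2\times
\begin{cases}10/3&\text{(singlet)},\\ 67/9&\text{(triplet)}.\end{cases}
\end{equation}
The soft energy $\mu g^6(\Phi_n-\Gamma_{ab})/n^3$ then reproduces Eqs.~(6) and (9) of
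Ref.~\cite{adkins}, where the triplet and singlet are averaged with weights $d$ and
$1$. The agreement includes the pole and the constants $62/9$ and $-4/9$. For a
spinless particle in the field of an infinitely heavy one, $f_0=f_L=0$ and
$\Gamma^0=1$, which reproduces the Klein--Gordon spectrum.

\section{Conclusion}

For any number of Dirac and spinless point particles with arbitrary masses, the
${\cal O}(m\alpha^6)$ correction to a bound level is
\begin{align}
E^{(6)}={}&(\chi|G\chi)+2\av U\av Q-(Q\psi|2\chi+[H,Q]\psi)+\av{U_{\rm an}}
+\sum_{a<b}\av{K_{ab}\delta(\rv_{ab})}\nonumber\\
&+\sum_a\Big[\frac{\|\gra_aT_a\psi\|^2}{4m_a^3}+\frac{\eta_a\|\F_a\psi\|^2}{8m_a^3}
+\frac{\|\A_a\psi\|^2}{2m_a}+(T_a\psi|O_a\psi)\nonumber\\
&\qquad\quad+\frac{(\psi|\sg_a\cdot\F_a\times\A_a\psi)}{2m_a^2}
-\sum_{b\ne a}\frac{(\psi|\F_a\cdot i[T_b,\bm C_{ab}]\psi)}{m_a}\Big]\nonumber\\
&+\sum_{a<b}\Big[\frac{(\hat p_a\psi|\Xi_{ab}\hat p_b\psi)
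-(\hat p_a\hat p_b\psi|\Xi_{ab}\psi)}{32m_a^2m_b^2}
-\frac{g_{ab}(F_a^i\psi|W^{ij}F_b^j\psi)}{m_am_b}\nonumber\\
&\qquad\quad+2(\Lambda_{ab}\psi|U^{\rm ann}_{ab}\psi)\Big],
\label{final}
\end{align}
where
\begin{equation}
O_a=\frac{4+\eta_a}{16m_a^2}[T_a,V]-\frac{3L_a[V]}{2m_a}-\frac{iN_a}{4m_a^2}
+\sum_{b\ne a}\Big([T_b,R_{ab}]-\frac{M_{ab}}{m_a}\Big).
\end{equation}
All quantities are three-dimensional, and the brackets are the finite parts of
Sec.~\ref{fw}. The sum does not depend on $\lambda$.

The coefficients $K_{ab}$ are given by (\ref{match}). For Dirac particles of any
masses, their photon exchange part is (\ref{kappa}). Adding the known radiative
potentials, collected in Refs.~\cite{yel,zhong}, to (\ref{kapee}) and (\ref{kapen})
gives
\begin{align}
K_{ee}=\frac{\pi\alpha^3}{m^2}\Big[&-\ln\frac\lambda m+\frac{3511}{216}
-\frac{331}{54\pi^2}-\frac{29}2\ln2+\frac{15\zeta(3)}{4\pi^2}\Big],\label{Kee}\\
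K_{eN}=\frac{\pi\alpha^3}{m^2}\Big[&-\frac{Z^3}2+Z^2\Big(\frac{427}{96}-2\ln2\Big)
+Z\Big(\frac32\ln2-\frac{10}{27}-\frac{2179}{648\pi^2}-\frac{9\zeta(3)}{4\pi^2}\Big)
\nonumber\\
&+\frac{Z^3m}M\Big(4\ln2+\frac32\Big)
+\frac{Z^2m}M\Big(\frac{35}{36}-2\ln2-\frac{448}{27\pi^2}+\frac{6\zeta(3)}{\pi^2}\Big)
\Big],\label{KeN}
\end{align}
the latter up to terms of relative order $m^2/M^2$. With these two coefficients,
Eq.~(\ref{final}) gives the correction through order $\alpha^6m^2/M$ for an atom with
any number of electrons.

For an electron and a positron, Eq.~(\ref{PhiPs}) yields
\begin{align}
K_{e\bar e}^{\rm singlet}&=\frac{\pi\alpha^3}{m^2}\Big[\frac{8E^{(6)}(1^1S_0)}{m\alpha^6}
+\frac{1199}{192}+\ln\frac\lambda{m\alpha}\Big],\nonumber\\
K_{e\bar e}^{\rm triplet}&=\frac{\pi\alpha^3}{m^2}\Big[\frac{8E^{(6)}(1^3S_1)}{m\alpha^6}
-\frac{3161}{1728}-\frac23\ln\frac\lambda{m\alpha}\Big].
\label{KPs}
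\end{align}
Here $E^{(6)}$ are the complete positronium corrections, known analytically
\cite{cmy}. Equations (\ref{final}), (\ref{Kee}) and (\ref{KPs}) determine the whole
${\cal O}(m\alpha^6)$ shift of Ps$^-$ and Ps$_2$.

For $^4$He, Eq.~(\ref{final}) holds to all orders in $m/M$. Beyond the first order it
needs one two-body number, the $1S$ energy of the ion in (\ref{match}), which I have
not calculated. Nuclear size, polarizability and nuclear moments must be added
separately. So must the electron vacuum polarization for pairs whose atomic momenta
are comparable to the electron mass.

The rational constants in (\ref{Kee}) and (\ref{KeN}) differ from those of
Ref.~\cite{yel}, where the non-contact operators are arranged differently. I have not
reduced (\ref{final}) to the helium operator lists of Refs.~\cite{yel,recoil}, and its
numerical evaluation for three or more particles remains to be done.

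\end{document}
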